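\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\rd}{\bR^d}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\par}

\begin{document}

\title[A short proof of scattering stability]{A short proof of the stability of
the scattering transform, down to Lipschitz deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nicola and Trapasso proved that Mallat's wavelet scattering transform is stable
under small deformations of class $C^{1+\alpha}$, $\alpha>0$. Their argument
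refines Mallat's estimate for the commutator of the wavelet transform with a
deformation, and relies on Cotlar's lemma and real interpolation. In this note
we give a short, self-contained proof, in every dimension and for the same
filters. It is based on the mean value theorem, one integration by parts and
Plancherel's theorem. Regularity beyond Lipschitz is needed only in the last
step. Replacing that step with a classical maximal function argument, we also
obtain stability for Lipschitz deformations, with no logarithmic factor and no
H\"older seminorm.
\end{abstract}
\maketitle

\section{Introduction}

A signal representation meant for classification should change little when the
signal is slightly warped. The wavelet scattering transform of Mallat
\cite{mallat} is a model of a deep convolutional network for which this can be
proved from the architecture itself. The known proof is long, and nearly all of
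its length goes into one linear estimate. The aim of this note is to show that
this estimate is elementary.

\subsection{Scattering and deformations}
The scattering transform $S_J[\cP_J]$ alternates wavelet convolutions with the
modulus, and averages each of the resulting functions $U[p]f$ at the scale
$2^J$. The definitions and the standing assumptions on the filters are given in
Section \ref{sec prelim}. A field $\tau\colon\rd\to\rd$ acts on signals by
$L_\tau f(x)=f(x-\tau(x))$. We set
\[
\|\Delta\tau\|_{L^\infty}=\sup_{x,y}|\tau(x)-\tau(y)|,\qquad
N(\tau)=\max\Big\{\log\frac{\|\Delta\tau\|_{L^\infty}}{\|D\tau\|_{L^\infty}},1\Big\},
\]
with $N(\tau)=1$ if $\tau$ is constant, and we measure signals by the
scattering norm
\[
\|U[\cP_J]f\|_1=\sum_{m\ge0}\Big(\sum_{p\in\Lambda_J^m}\|U[p]f\|_{L^2}^2\Big)^{1/2}.
\]

Mallat proved stability for $\tau\in C^2$ in \cite[Theorem 2.12]{mallat}. Nicola
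and Trapasso showed that stability fails in the $C^\alpha$ metric for
$\alpha<1$, and that it holds for every exponent above $1$. Their stability
theorem \cite[Theorem 1.2]{nt} reads as follows.

\begin{theorem}\label{thm holder}
Let $0<\alpha<1$. There is $C>0$ such that, whenever $J\in\bZ$,
$f\in L^2(\rd)$ has finite scattering norm and $\tau\in C^{1+\alpha}(\rd;\rd)$
satisfies $\|D\tau\|_{L^\infty}\le1/2$,
\begin{multline*}
\|S_J[\cP_J](L_\tau f)-S_J[\cP_J]f\|\\
\le C\big(2^{-J}\|\tau\|_{L^\infty}+N(\tau)\|D\tau\|_{L^\infty}
+|D\tau|_{C^\alpha}\big)\|U[\cP_J]f\|_1 .
\end{multline*}
\end{theorem}

The difficulty is to bound the commutator of $L_\tau$ with the wavelet
transform $W_J$, uniformly in the number of scales. In
\cite[Appendix E]{mallat} and \cite[Section 4]{nt} the deformation is
linearized at each point, and the kernels are split into a frozen part and a
remainder. The frozen parts at fine scales are then summed by Cotlar's lemma,
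which calls for oscillatory estimates on compositions of four kernels. In
\cite{nt} these are obtained by interpolation between $C^0$ and $C^1$, and
several other estimates are imported from \cite{mallat}. The continuous version
in \cite{chl} also follows Mallat's argument.

\subsection{An elementary approach}
We neither linearize the deformation nor compare two different scales. Up to a
harmless term coming from the Jacobian, the commutator at frequency $2^j$ is an
integral operator $K_j$ with an explicit kernel. One integration by parts shows
that $K_j$ acts like multiplication by the function $K_j1$, applied to a
smoothed input, with errors that are square summable by Plancherel's theorem.
It only remains to sum the numbers $\|K_j1\|_{L^\infty}^2$, and these are
dominated by geometric sequences. Section \ref{sec holder} contains the whole
proof of Theorem \ref{thm holder}. It uses no estimate from \cite{mallat} or
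\cite{nt}, and it gives $N(\tau)^{1/2}$ in place of $N(\tau)$.

A different treatment of $K_j1$ reaches the threshold regularity, for which
\cite[Theorem 1.3]{nt} gives a bound with a small loss on band-limited signals.

\begin{theorem}\label{thm lip}
There is $C>0$ such that, whenever $J\in\bZ$, $f\in L^2(\rd)$ has finite
scattering norm and $\tau\colon\rd\to\rd$ is bounded and Lipschitz with
$\|D\tau\|_{L^\infty}\le1/2$,
\[
\|S_J[\cP_J](L_\tau f)-S_J[\cP_J]f\|
\le C\big(2^{-J}\|\tau\|_{L^\infty}+\|D\tau\|_{L^\infty}\big)\|U[\cP_J]f\|_1 .
\]
\end{theorem}

This is proved in Section \ref{sec lip}, where the only additional tool is the
Hardy--Littlewood maximal theorem. We do not prove the stronger estimate
proposed in \cite{nt}, in which $\|f\|_{L^2}$ replaces the scattering norm.

Several of the ingredients are borrowed. The reduction to the commutator (Lemma
\ref{lem cascade}) is Mallat's, as is the idea of studying the kernel of a
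convolution conjugated by $L_\tau$. Comparing $K_j$ with multiplication by
$K_j1$ is a device of Coifman and Meyer \cite{cm}, which underlies the $T(1)$
theorem for square functions \cite{cj,semmes}. The argument of Section
\ref{sec lip} is the classical one for Carleson measures \cite{fs,stein}. What
we contribute is the observation that Mallat's commutator fits this scheme, and
a direct implementation of it.

Related ideas have been used for other operators. Di Plinio, Guo, Thiele and
Zorin-Kranich \cite{dgtz} apply Carleson embeddings to the off-diagonal
Littlewood--Paley pieces of a bi-Lipschitz change of variable on the line.
Getter and Trapasso \cite{gt} bound commutators of planar wave-packet
multipliers with Lipschitz transport fields by paradifferential methods, and
deduce stability of the corresponding scattering transforms. Chung \cite{chung}
applies the $T(1)$ theorem to the first-order deformation error of a network
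built from dyadic shifts.

\section{Preliminaries}\label{sec prelim}

\subsection{Notation}
We write $\widehat f(\omega)=\int e^{-i\omega\cdot x}f(x)\,dx$, and $\mu(D)$ for
the Fourier multiplier with symbol $\mu$. The open ball with center $x$ and
radius $r$ is $B_r(x)$. Matrices carry the operator norm, and
$|g|_{C^\alpha}=\sup_{x\ne y}|g(x)-g(y)|/|x-y|^\alpha$. The class $C^{1+\alpha}$
consists of the bounded $C^1$ maps $\tau$ with $D\tau$ bounded and
$|D\tau|_{C^\alpha}<\infty$. The symbol $\|\cdot\|$ denotes the $L^2$ norm of a
function, the $\ell^2(L^2)$ norm of a family of functions, or the corresponding
operator norm. The operator $L_\tau$ acts on families entry by entry. Constants
implied by $\lesssim$ depend only on $d$, on the filter bank and, where it
occurs, on $\alpha$.

For every $t>0$ we have $\sum_{j\in\bZ}\min\{2^{-j}t,2^j/t\}^2\le8/3$. Hence, by
Plancherel's theorem,
\begin{equation}\label{eq planch}
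|\mu(\omega)|\lesssim\min\{|\omega|,|\omega|^{-1}\}
\quad\Longrightarrow\quad
\sum_{j\in\bZ}\|\mu(2^{-j}D)u\|^2\lesssim\|u\|^2 .
\end{equation}

\subsection{Deformations}
Throughout, $\tau$ is bounded and Lipschitz, and
\[
\eps=\|D\tau\|_{L^\infty}\le1/2,\qquad \theta(x)=x-\tau(x),\qquad
\rho=\det(I-D\tau).
\]
By the contraction principle, $\theta$ is a bi-Lipschitz bijection of $\rd$.
Since $(1-\eps)^d\le\rho\le(1+\eps)^d$ almost everywhere, we have
\begin{equation}\label{eq jac}
\int g(\theta(y))\rho(y)\,dy=\int g(y)\,dy,\qquad
2^{-d}\le\rho\le2^d,\qquad |1-\rho|\lesssim\eps .
\end{equation}
In particular, $L_\tau$ and $L_\tau^{-1}$ have norm at most $2^{d/2}$ on
$L^2(\rd)$.

\subsection{The wavelet scattering transform}
Let $G$ be a finite group of orthogonal maps containing $-I$, and let $G^+$ be
a set of representatives of $G/\{\pm I\}$. Put
$\Lambda_J=\{2^jr: j>-J,\ r\in G^+\}$. Given a real low-pass filter $\phi$ and a
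wavelet $\psi$, set
\[
A_Jf=f*2^{-Jd}\phi(2^{-J}\,\cdot),\qquad
W[2^jr]f=f*2^{jd}\psi(2^jr^{-1}\,\cdot),
\]
and $W_Jf=\{A_Jf,(W[\lambda]f)_{\lambda\in\Lambda_J}\}$. Of the assumptions on
the filters made in \cite{nt}, we need only the following.
\begin{itemize}
\item The functions $\phi$ and $\psi$ are twice differentiable, their
derivatives of order $0$, $1$ and $2$ are $O((1+|x|)^{-d-3})$, and $\int\psi=0$.
\item For almost every $\omega$,
\[
|\widehat\phi(2^J\omega)|^2+\frac12\sum_{\lambda\in\Lambda_J}
\big(|\widehat\psi(\lambda^{-1}\omega)|^2+|\widehat\psi(-\lambda^{-1}\omega)|^2\big)=1 .
\]
\end{itemize}
By Plancherel's theorem, the second condition gives $\|W_Jf\|=\|f\|$ for real
$f$. As in \cite{nt}, signals are taken to be real. For complex signals one uses
all of $G$ and drops the factor $1/2$, and the proofs below are unchanged.

A path of length $|p|=m$ is an element $p=(\lambda_1,\dots,\lambda_m)$ of
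$\Lambda_J^m$, and $\cP_J=\bigcup_{m\ge0}\Lambda_J^m$. We set
\[
U[\lambda]f=|W[\lambda]f|,\qquad U[p]=U[\lambda_m]\cdots U[\lambda_1],\qquad
S_J[p]=A_JU[p],
\]
where $U[\emptyset]f=f$. Finally, $U[\Lambda_J^m]f=(U[p]f)_{|p|=m}$ and
$S_J[\cP_J]f=(S_J[p]f)_{p\in\cP_J}$.

\section{Stability for $C^{1+\alpha}$ regularity}\label{sec holder}

We first reduce Theorem \ref{thm holder} to a bound for
$[W_J,L_\tau]=W_JL_\tau-L_\tau W_J$, and then prove that bound. The reduction is
the one in \cite[Section 2]{mallat}. We include its proof for completeness.

\begin{lemma}\label{lem cascade}
Let $\kappa=\|[W_J,L_\tau]\|$. Then
\[
\|S_J[\cP_J](L_\tau f)-S_J[\cP_J]f\|
\lesssim\big(2^{-J}\|\tau\|_{L^\infty}+\kappa\big)\|U[\cP_J]f\|_1 .
\]
\end{lemma}

\begin{proof}
Let $\Phi_mf$ be the family consisting of $S_J[p]f$ for $|p|<m$ and of $U[p]f$
for $|p|=m$. Then $\Phi_0f=f$ and $\Phi_{m+1}=V_m\Phi_m$, where $V_m$ replaces
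each entry $g$ with $|p|=m$ by $\{A_Jg,(|W[\lambda]g|)_{\lambda\in\Lambda_J}\}$
and leaves the other entries alone. The map $V_m$ is nonexpansive, because $W_J$
and the modulus are. Since $L_\tau$ commutes with the modulus,
\begin{align*}
\|\Phi_{m+1}L_\tau f-L_\tau\Phi_{m+1}f\|
&\le\|V_m\Phi_mL_\tau f-V_mL_\tau\Phi_mf\|+\|V_mL_\tau\Phi_mf-L_\tau V_m\Phi_mf\|\\
&\le\|\Phi_mL_\tau f-L_\tau\Phi_mf\|+\kappa\|U[\Lambda_J^m]f\| .
\end{align*}
Iterating, discarding the deepest entries and letting $m\to\infty$, we get
\[
\|S_J[\cP_J](L_\tau f)-L_\tau S_J[\cP_J]f\|\le\kappa\|U[\cP_J]f\|_1 .
\]
Moreover, for $g\in L^2(\rd)$,
\[
\|L_\tau A_Jg-A_Jg\|=\Big\|\int_0^1\tau\cdot L_{t\tau}(\nabla A_Jg)\,dt\Big\|
\le2^{d/2}\|\tau\|_{L^\infty}\,2^{-J}\|\nabla\phi\|_{L^1}\|g\| .
\]
Taking $g=U[p]f$ and summing the squares over $p$ gives
\[
\|L_\tau S_J[\cP_J]f-S_J[\cP_J]f\|\lesssim2^{-J}\|\tau\|_{L^\infty}\|U[\cP_J]f\|_1,
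\]
and the triangle inequality concludes the proof.
\end{proof}

Since $N(\tau)\ge1$, Theorem \ref{thm holder} follows from Lemma
\ref{lem cascade} and the next result.

\begin{proposition}\label{prop comm}
If $0<\alpha<1$ and $\tau\in C^{1+\alpha}(\rd;\rd)$, with $\eps\le1/2$, then for
every $J\in\bZ$
\[
\|[W_J,L_\tau]\|\lesssim N(\tau)^{1/2}\eps+|D\tau|_{C^\alpha}.
\]
\end{proposition}

\begin{proof}
Let $h$ be $\phi$ or one of the finitely many wavelets $\psi(r^{-1}\,\cdot)$,
and put $h_j(x)=2^{jd}h(2^jx)$. Each component of $W_J$ is the convolution with
some $h_j$. Define
\[
k_j(x,y)=h_j(x-y)-h_j(\theta(x)-\theta(y)),\qquad K_ju(x)=\int k_j(x,y)u(y)\,dy .
\]
We will also use the weights $w_j(z)=2^{jd}(1+2^j|z|)^{-d-2}$, which satisfy
\begin{equation}\label{eq moments}
\int|z|^sw_j(z)\,dz\lesssim2^{-js},\qquad 0\le s\le1 .
\end{equation}
In Steps 1--3 we only use that $\tau$ is Lipschitz.

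\step{Step 1. Bounds for the kernel.}
Write $z=x-y$ and $\delta=\tau(x)-\tau(y)$, so that
$|\delta|\le\min\{\eps|z|,\|\Delta\tau\|_{L^\infty}\}$ and
\[
k_j=h_j(z)-h_j(z-\delta),\qquad
\nabla_yk_j=\nabla h_j(z-\delta)-\nabla h_j(z)-D\tau(y)^{\top}\nabla h_j(z-\delta).
\]
Every point $\zeta$ of the segment from $z$ to $z-\delta$ has $|\zeta|\ge|z|/2$,
whence
\begin{equation}\label{eq segment}
|D^nh_j(\zeta)|\lesssim\frac{2^{jn}w_j(z)}{1+2^j|z|},\qquad n=0,1,2 .
\end{equation}
The mean value theorem therefore gives
\begin{equation}\label{eq kernel}
|k_j(x,y)|\lesssim\min\{\eps,2^j\|\Delta\tau\|_{L^\infty}\}\,w_j(x-y),\qquad
|\nabla_yk_j(x,y)|\lesssim2^j\eps\,w_j(x-y).
\end{equation}

\step{Step 2. Reduction to the operators $K_j$.}
Given a signal $f$, let $u=\rho L_\tau f$, so that $\|u\|\lesssim\|f\|$. By
\eqref{eq jac},
\begin{equation}\label{eq change}
L_\tau(h_j*f)(x)=\int h_j(\theta(x)-\theta(y))u(y)\,dy ,
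\end{equation}
and hence
\[
h_j*L_\tau f-L_\tau(h_j*f)=h_j*\big((1-\rho)L_\tau f\big)+K_ju .
\]
The first terms on the right are the components of $W_J((1-\rho)L_\tau f)$,
whose norm is $\|(1-\rho)L_\tau f\|\lesssim\eps\|f\|$. For $h=\phi$ only the
index $j=-J$ occurs, and $\|K_{-J}u\|\lesssim\eps\|u\|$ by \eqref{eq kernel} and
Young's inequality. It remains to bound $\sum_{j\in\bZ}\|K_ju\|^2$ when $h$ is a
wavelet, so from now on $\int h=0$.

\step{Step 3. Reduction to the functions $K_j1$.}
Set
\[
b_j(x)=\int k_j(x,y)\,dy,\qquad
\widehat{v_j}(\omega)=\frac{\widehat u(\omega)}{1+4^{-j}|\omega|^2}.
\]
Then $\|v_j\|\le\|u\|$ and $u=v_j-4^{-j}\operatorname{div}\nabla v_j$. Since
$v_j\in H^2(\rd)$, and $k_j(x,\cdot)\in H^1(\rd)$ by \eqref{eq kernel}, we may
integrate by parts to obtain
\[
K_ju(x)-b_j(x)v_j(x)=\int k_j(x,y)\big(v_j(y)-v_j(x)\big)\,dy
+4^{-j}\int\nabla_yk_j(x,y)\cdot\nabla v_j(y)\,dy .
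\]
We apply \eqref{eq kernel}, Minkowski's integral inequality, the bound
$\|v_j(\cdot-z)-v_j\|\le|z|\,\|\nabla v_j\|$ and \eqref{eq moments}. This yields
\[
\|K_ju-b_jv_j\|\lesssim\eps\int w_j(z)\big(|z|+2^{-j}\big)\,dz\;\|\nabla v_j\|
\lesssim\eps\,2^{-j}\|\nabla v_j\| .
\]
Now $2^{-j}\|\nabla v_j\|=\|\mu(2^{-j}D)u\|$ with
$\mu(\omega)=|\omega|/(1+|\omega|^2)$, so \eqref{eq planch} gives
\begin{equation}\label{eq reduction}
\sum_{j\in\bZ}\|K_ju\|^2\lesssim\eps^2\|u\|^2+\sum_{j\in\bZ}\|b_jv_j\|^2 .
\end{equation}

\step{Step 4. Bounds for $K_j1$.}
Both $h_j(x-y)$ and, by \eqref{eq jac}, $h_j(\theta(x)-\theta(y))\rho(y)$ have
integral zero in $y$. Therefore, for every number $c$,
\begin{equation}\label{eq bj}
b_j(x)=\int h_j(\theta(x)-\theta(y))\big(c\rho(y)-1\big)\,dy .
\end{equation}
Choose $c=1/\rho(x)$. The determinant is Lipschitz on bounded sets of matrices,
so $|c\rho(y)-1|\lesssim|D\tau|_{C^\alpha}|x-y|^\alpha$. By \eqref{eq segment}
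and \eqref{eq moments} we get $|b_j(x)|\lesssim2^{-j\alpha}|D\tau|_{C^\alpha}$.
Together with \eqref{eq kernel}, this shows that
\begin{equation}\label{eq bj bound}
\|b_j\|_{L^\infty}\lesssim
\min\big\{2^j\|\Delta\tau\|_{L^\infty},\ \eps,\ 2^{-j\alpha}|D\tau|_{C^\alpha}\big\}.
\end{equation}
We use the third bound for $j\ge0$, and the first for those $j<0$ with
$2^j\|\Delta\tau\|_{L^\infty}\le\eps$. Both give geometric series. At most
$2N(\tau)$ indices remain, and for these we use the second bound. Thus
\[
\sum_{j\in\bZ}\|b_jv_j\|^2\le\|u\|^2\sum_{j\in\bZ}\|b_j\|_{L^\infty}^2
\lesssim\big(N(\tau)\eps^2+|D\tau|_{C^\alpha}^2\big)\|u\|^2 .
\]
In view of \eqref{eq reduction} and Step 2, the proof is complete.
\end{proof}

\section{Stability for Lipschitz deformations}\label{sec lip}

This section is not needed for Theorem \ref{thm holder}. By Lemma
\ref{lem cascade}, Theorem \ref{thm lip} is a consequence of the following
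bound.

\begin{proposition}\label{prop lip}
If $\tau$ is bounded and Lipschitz, with $\eps\le1/2$, then
$\|[W_J,L_\tau]\|\lesssim\eps$ for every $J\in\bZ$.
\end{proposition}

\begin{proof}
We keep the notation of the previous proof. Steps 1--3 and formula
\eqref{eq bj} still apply, so we need only show that
$\sum_j\|b_jv_j\|^2\lesssim\eps^2\|u\|^2$.

\step{Step 1. A Carleson condition.}
For an open set $O$ of finite measure, let
$O_j=\{x:B_{2^{-j}}(x)\subset O\}$. We claim that
\begin{equation}\label{eq carleson}
\sum_{j\in\bZ}\int_{O_j}|b_j|^2\lesssim\eps^2|O| .
\end{equation}
Put $H_jg(x)=\int h_j(\theta(x)-\theta(y))g(y)\,dy$. By \eqref{eq bj} with $c=1$
we have $b_j=H_jg_1+H_jg_2$, where $g_1=(\rho-1)\mathbf 1_O$ and
$g_2=(\rho-1)\mathbf 1_{\rd\setminus O}$.

By \eqref{eq change}, $H_jg_1=L_\tau\big(h_j*L_\tau^{-1}(g_1/\rho)\big)$. Since
$\int h=0$ and both $|x|h$ and $\nabla h$ are integrable, \eqref{eq planch}
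applies to $\mu=\widehat h$. Hence
$\sum_j\|H_jg_1\|^2\lesssim\|g_1\|^2\lesssim\eps^2|O|$.

Next, fix $x\in O$ and let $\ell$ be its distance from $\rd\setminus O$. Then
$x\in O_j$ exactly when $2^j\ell\ge1$, and by \eqref{eq segment}
\[
|H_jg_2(x)|\lesssim\eps\int_{|z|\ge\ell}w_j(z)\,dz\lesssim\eps\,(2^j\ell)^{-2}.
\]
So $\sum_{j:\,x\in O_j}|H_jg_2(x)|^2\lesssim\eps^2$. Integrating over $O$
completes the proof of \eqref{eq carleson}.

\step{Step 2. Summation over level sets.}
Fix $\chi\in C_c^\infty(B_1(0))$ with $\int\chi=1$, and let
$q_j=u*2^{jd}\chi(2^j\,\cdot)$. We have $\|b_j\|_{L^\infty}\lesssim\eps$ by
\eqref{eq kernel}. Applying \eqref{eq planch} to
$\mu(\omega)=(1+|\omega|^2)^{-1}-\widehat\chi(\omega)$, we find
$\sum_j\|b_j(v_j-q_j)\|^2\lesssim\eps^2\|u\|^2$. We may thus replace $v_j$ by
$q_j$.

Let $Mu(y)$ be the supremum of the averages of $|u|$ over the open balls
containing $y$. The Hardy--Littlewood maximal theorem \cite[Chapter I]{stein}
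states that $\|Mu\|\lesssim\|u\|$. There is a constant $C_0$, depending only on
$\chi$, such that $|q_j(x)|\le C_0Mu(y)$ for all $y\in B_{2^{-j}}(x)$. For $s>0$
the set $O^s=\{C_0Mu>s\}$ is open and has finite measure, and
$\{|q_j|>s\}\subset(O^s)_j$. By \eqref{eq carleson},
\[
\sum_{j\in\bZ}\|b_jq_j\|^2
=\int_0^\infty2s\sum_{j\in\bZ}\int_{\{|q_j|>s\}}|b_j|^2\,dx\,ds
\lesssim\eps^2\int_0^\infty2s\,|O^s|\,ds\lesssim\eps^2\|u\|^2 .\qedhere
\]
\end{proof}

We close with two remarks on the other theorems of \cite{nt}.

\begin{remark}
Assume, as in \cite[Theorem 1.3]{nt}, that
$\|U[\cP_0]f\|_1\le C\log^\beta(e+R)\|f\|$ whenever $\widehat f$ is supported in
$\{|\omega|\le R\}$. Apply this to $2^{Jd/2}f(2^J\,\cdot)$, whose scattering
norm at level $0$ equals $\|U[\cP_J]f\|_1$. For such $f$, Theorem \ref{thm lip}
then gives
\[
\|S_J[\cP_J](L_\tau f)-S_J[\cP_J]f\|
\le C'\log^\beta(e+2^JR)\big(2^{-J}\|\tau\|_{L^\infty}+\|D\tau\|_{L^\infty}\big)\|f\| .
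\]
This implies the theorem just quoted, and replaces its small power of $1+2^JR$
by a logarithm.
\end{remark}

\begin{remark}
The instability result \cite[Theorem 1.1]{nt} also has a short proof. There
$d=1$, and the filters satisfy the Littlewood--Paley condition with
$\widehat\psi$ compactly supported in $(0,\infty)$. As recalled in \cite{nt},
it then follows from \cite[Theorem 3.1]{wald} that $\|S_J[\cP_J]g\|=\|g\|$ for
all signals $g$ and all $J$. Take $\tau\in C_c^\infty(\bR)$ with
$\|\tau'\|_{L^\infty}\le1/2$ and $\tau(x)=x/4$ on $[-1,1]$, and take a smooth
$f\ne0$ supported in $[-1/2,1/2]$. Then $L_\tau f(x)=f(3x/4)$. For
$f_n=2^{n/2}f(2^n\,\cdot)$ and $\tau_n=2^{-n}\tau(2^n\,\cdot)$, $n\ge0$, we get
\[
\|S_J[\cP_J](L_{\tau_n}f_n)-S_J[\cP_J]f_n\|
\ge\|L_{\tau_n}f_n\|-\|f_n\|=\Big(\frac2{\sqrt3}-1\Big)\|f\|
\]
for every $J$, although $\|\tau_n\|_{C^\alpha}=O(2^{-n(1-\alpha)})$ for
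$0\le\alpha<1$.
\end{remark}

\end{document}
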